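# Exact bias-modulated resonances and Rabi frequency of a strongly driven two-level system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the resonance problem of a two-level system with tunneling $\Delta$, static bias $\epsilon$ and a harmonic drive of amplitude $A$, for all values of these parameters. The squared resonance frequencies are the eigenvalues of one explicit positive pentadiagonal matrix $W$. The generalized Rabi frequency and the time evolution follow exactly from the determinants and the resolvent of the same matrix. These results replace the approximate expressions of the counter-rotating-hybridized rotating-wave (CHRW) method. The principal resonance frequency is a norm of the vector $(\Delta,\epsilon,A)$, so the bias-modulated Bloch-Siegert shift is convex and strictly increasing in $A$. At strong driving the resonance approaches $A/2.4048+0.6416|\epsilon|$. We also prove that every multiphoton resonance rises with $A$ at any bias, and that the shifts obey a bias-independent sum rule. A $6\times6$ corner of $W$ gives the Bloch-Siegert shift with a relative error below $6.4\times10^{-5}$, and this bound is proved for the whole parameter space.

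## I. INTRODUCTION

A harmonically driven two-level system (TLS) is the basic model of magnetic resonance and of qubit control. Superconducting circuits reach driving amplitudes comparable to the level splitting, and they are often operated at finite bias [1,2]. The Hamiltonian is ($\hbar=1$)

$$H(t)=-\frac{\Delta}{2}\sigma_x-\frac{f(t)}{2}\sigma_z,\qquad f(t)=\epsilon+A\cos\omega t, \tag{1}$$

and the bare splitting is $\Xi_0=\sqrt{\Delta^2+\epsilon^2}$. Two quantities characterize the response: the generalized Rabi frequency $\Omega_{\rm R}$, and the Bloch-Siegert shift $\delta\omega_{\rm BS}$ of the resonance away from $\Xi_0$ [3,4].

Lü, Yan, Goan and Zheng [5] treated Eq. (1) by the CHRW method. They applied a two-parameter unitary transformation, discarded the higher harmonics, and obtained $\Omega_{\rm R}$ in rotating-wave form. From Shirley's resonance condition $\partial\Omega_{\rm R}/\partial\Delta=0$ they found

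$$\delta\omega_{\rm BS}\simeq\frac{A^2}{4\Xi_0}\left(1-\frac{3\Delta^2}{4\Xi_0^2}\right). \tag{2}$$

Their validity range, $A/\omega\lesssim1$ to $2$ depending on the bias, rests on comparison with numerical solutions.

More is known at zero bias. There the shift has been approximated over the whole driving range by the CHRW method [6] and by extrapolating the perturbation series [7], in both cases without an error bound. Schmidt [8] expressed Shirley's condition through the periodic solution of the Bloch equation and reduced it to a tridiagonal determinant. The quasienergy is known in terms of confluent Heun functions [9,10].

For finite bias there are matrix continued fractions [11], Floquet determinants [12], piecewise Heun solutions [9], high-frequency expansions [13], and a theory of the exact crossings at integer $\epsilon/\omega$ [14]. Exact series for the propagator have also appeared recently [15]. These methods allow the resonances to be located point by point. To our knowledge, none of them gives a variational principle for the biased resonances, determines their global behavior, or provides an error bound valid for all parameters.

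We start from the periodic Bloch vector, as in Ref. [8]. The new observation is that its positive harmonics obey a closed *self-adjoint* problem, at any bias. The main results are as follows.

(i) The squared resonance frequencies are the eigenvalues of the matrix $W$ of Eq. (9).

(ii) The Rabi frequency is given exactly by Eq. (18), and the occupation probability by Eq. (14).

(iii) The principal resonance frequency is an operator norm, Eq. (19). This gives its convexity, its dependence on the bias, and its weak- and strong-driving expansions. All multiphoton resonances increase strictly with $A$.

(iv) Finite corners of $W$ give the shift with a factorially small relative error, uniformly in $\Delta$, $\epsilon$ and $A$, Eq. (25).

The article is organized as follows. Section II introduces the method and Sec. III applies it to the dynamics. Section IV treats the Rabi frequency, the frequency shifts and the error bound. Section V is a summary. The three longer proofs are in the appendices.

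## II. RESONANCE-MATRIX METHOD

We take $\Delta>0$ and $A>0$ unless stated otherwise. In derivations we set $\omega=1$, and we restore $\omega$ in the final formulas. The propagator over one period is

$$M(t)=U(t+2\pi,t)=D+i\,\mathbf N(t)\cdot\boldsymbol\sigma,\qquad D=-\cos\frac{\pi\Omega_{\rm R}}{\omega},\qquad |\mathbf N|=\sin\frac{\pi\Omega_{\rm R}}{\omega}. \tag{3}$$

This defines $\Omega_{\rm R}\in[0,\omega]$. The quasienergies are $(\omega\pm\Omega_{\rm R})/2$ modulo $\omega$, so the definition agrees with that of Ref. [5] up to a sign and multiples of $2\omega$.

Since $\dot M=-i[H,M]$, the vector $\mathbf N$ is a periodic solution of the Bloch equations

$$\dot X_x=fX_y,\qquad \dot X_y=\Delta X_z-fX_x,\qquad \dot X_z=-\Delta X_y. \tag{4}$$

A variation of $H$ changes $2D$ by $-i\int_0^{2\pi}{\rm tr}[\delta H\,M(t)]\,dt$. With a bar denoting the period average, this gives

$$\partial_\Delta D=-\pi\overline{N_x},\qquad \partial_AD=-\pi\overline{N_z\cos t}. \tag{5}$$

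We expand a periodic solution as $\mathbf X=\sum_k(x_k,\,iy_k,\,-z_k)e^{ikt}$. Equation (4) becomes

$$\begin{aligned}kx_k&=\epsilon y_k+\tfrac A2(y_{k-1}+y_{k+1}),\\ ky_k&=\epsilon x_k+\tfrac A2(x_{k-1}+x_{k+1})+\Delta z_k,\\ kz_k&=\Delta y_k .\end{aligned} \tag{6}$$

The last equation gives $y_0=0$. The harmonics $k\ge1$ therefore couple to the others only through $x_0$.

On square-summable sequences indexed by $k=1,2,\dots$, let $K={\rm diag}(1,2,3,\dots)$, let $C$ have the nonzero entries $C_{k,k\pm1}=1/2$, and define

$$B=K^{-1/2}CK^{-1/2},\qquad G=\epsilon K^{-1}+AB,\qquad W=\Delta^2K^{-2}+G^2. \tag{7}$$

Put $w=K^{1/2}y$. The first and third lines of Eq. (6) read $K^{1/2}x=Gw$ and $K^{1/2}z=\Delta K^{-1}w$. The second line then becomes

$$(1-W)\,w=\tfrac A2\,x_0\,e_1, \tag{8}$$

where $e_1=(1,0,0,\dots)^T$.

The reflected harmonics $(x_{-k},-y_{-k},z_{-k})$ satisfy the same equations. Conversely, every solution of Eq. (8) extends to a periodic solution by this reflection, with $\Delta z_0=-\epsilon x_0-Ax_1$. If $x_0=0$ and all $y_k$ vanish, Eq. (6) forces $\mathbf X=0$. Hence *a nonzero periodic solution with $\overline{X_x}=0$ exists if and only if $\omega^2$ is an eigenvalue of $W$.*

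The matrix $W$ is real, symmetric, positive and of trace class. It does not contain $\omega$. Its nonzero entries on and above the diagonal are

$$\begin{gathered}W_{11}=\Xi_0^2+\frac{A^2}{8},\qquad W_{kk}=\frac{\Xi_0^2}{k^2}+\frac{A^2}{2(k^2-1)}\quad(k\ge2),\\ W_{k,k+1}=\frac{(2k+1)\,\epsilon A}{2[k(k+1)]^{3/2}},\qquad W_{k,k+2}=\frac{A^2}{4(k+1)\sqrt{k(k+2)}}.\end{gathered} \tag{9}$$

We denote its eigenvalues by $\omega_1^2\ge\omega_2^2\ge\cdots$. At $A=0$ we have $\omega_n=\Xi_0/n$, the bare $n$-photon resonances.

Let $\hat W$ be $W$ with its first row and column removed, and define the Fredholm determinants

$$Q=\det\Big(1-\frac{W}{\omega^2}\Big)=\prod_{n}\Big(1-\frac{\omega_n^2}{\omega^2}\Big),\qquad \hat Q=\det\Big(1-\frac{\hat W}{\omega^2}\Big). \tag{10}$$

Equation (8) determines the periodic solution only up to normalization. The normalization of $\mathbf N$, which carries the Rabi frequency, is fixed by the identity

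$$\overline{N_x}=\frac{\pi\Delta}{\omega}\,Q. \tag{11}$$

It holds for all parameters and is proved in Appendix A.

## III. DRIVEN QUANTUM DYNAMICS

### A. Time evolution

Equations (8) and (11) give the harmonics of $\mathbf N$:

$$x_0=\pi\Delta Q,\qquad w=\frac{\pi\Delta A}{2}\,Q\,(1-W)^{-1}e_1. \tag{12}$$

The product $Q(1-W)^{-1}$ is the adjugate of $1-W$. It has no poles, so Eq. (12) remains valid at $Q=0$ by continuity. With $x_k,y_k,z_k$ obtained from $w$ as in Sec. II,

$$\mathbf N(t)=\Big(x_0+2\sum_{k\ge1}x_k\cos kt,\;\;-2\sum_{k\ge1}y_k\sin kt,\;\;-z_0-2\sum_{k\ge1}z_k\cos kt\Big). \tag{13}$$

One quadrature now gives the whole evolution, as is known in general [8]. Suppose $\mathbf N\neq0$, and put $\mathbf n=\mathbf N/|\mathbf N|$ and $\rho^2=1-n_z^2$.

If $\mathbf X\perp\mathbf n$ solves Eq. (4), so does $\mathbf V=\mathbf X+i\,\mathbf X\times\mathbf n$. The relation $\mathbf V\times\mathbf n=-i\mathbf V$ gives $V_y=V_z(in_x-n_yn_z)/\rho^2$. Therefore $\dot V_z/V_z=\dot\rho/\rho-i\Delta n_x/\rho^2$. For a TLS that starts in the spin-down state we obtain

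$$P_{\rm up}(t)=\frac12\left[1-n_z(0)n_z(t)-\rho(0)\rho(t)\cos\Big(\Delta\int_0^t\frac{n_x}{\rho^2}\,dt'\Big)\right]. \tag{14}$$

If $\rho$ has zeros, it is continued analytically through them. By Eq. (4), $\rho^2$ has a double zero at such a point and $n_x$ vanishes to at least the same order, so the integrand is regular.

### B. Transition probability and resonance

The part of a Bloch vector transverse to $\mathbf n$ rotates through $2\pi\Omega_{\rm R}/\omega$ in each period, so it averages to zero when $\mathbf N\ne0$. Consider the transition probability between the eigenstates of $\mathbf e\cdot\boldsymbol\sigma$, for a unit vector $\mathbf e$. Averaged over the elapsed time and the initial phase of the drive, it equals $\frac12[1-(\mathbf e\cdot\bar{\mathbf n})^2]$.

For $\mathbf e=\hat{\mathbf x}$, Eqs. (3), (5) and (11) give

$$\bar P=\frac12\left[1-\Big(\frac{\partial\Omega_{\rm R}}{\partial\Delta}\Big)^2\right]=\frac12\left[1-\frac{(\pi\Delta Q/\omega)^2}{\sin^2(\pi\Omega_{\rm R}/\omega)}\right]. \tag{15}$$

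The first form is Shirley's [4]. The second shows that *the resonance condition of Refs. [4,5] can hold only at the frequencies $\omega=\omega_n$.*

At $\omega=\omega_n$, Eq. (12) gives $\mathbf N\ne0$ exactly when the eigenvalue is simple and its eigenvector has a nonzero first component. In that case $\bar P=1/2$. Otherwise $\mathbf N=0$, and the resonance has narrowed to an exact quasienergy crossing. This happens, for example, for the even-photon lines at $\epsilon=0$.

At finite bias the position of a resonance depends on the measurement axis. Let $\mathbf e=(\cos\theta,0,\sin\theta)$ and $b=\Delta\cos\theta+\epsilon\sin\theta\neq0$. We use $\overline{N_z}=(\epsilon x_0+Ax_1)/\Delta$, with $x_1=e_1^TGw$, and the determinant formula for a rank-one perturbation. The result is

$$\mathbf e\cdot\overline{\mathbf N}=\frac{\pi b}{\omega}\det\Big(1-\frac{W_\theta}{\omega^2}\Big),\qquad W_\theta=W-\frac{A^2\sin\theta}{2b}\,e_1e_1^TG. \tag{16}$$

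Thus the resonances in the $\sigma_z$ basis or in the energy basis are also eigenvalues of an explicit matrix, although it is not symmetric. In what follows we use $\theta=0$, the criterion behind Eq. (2).

## IV. GENERALIZED RABI FREQUENCY AND RESONANCES

Cramer's rule gives $Q\,[(1-W)^{-1}]_{11}=\hat Q$. Equations (5), (12) and (13) then yield

$$\partial_AD=\pi z_1=\pi\Delta w_1=\frac{\pi^2}{2}\Delta^2A\,\hat Q. \tag{17}$$

We integrate from $A=0$, where $D=\cos\pi\Xi_0$, and obtain

$$\boxed{\;\sin^2\frac{\pi\Omega_{\rm R}}{2\omega}=\sin^2\frac{\pi(\Xi_0-\omega)}{2\omega}+\frac{\pi^2\Delta^2}{4\omega^4}\int_0^A A'\,\hat Q(A')\,dA'\;} \tag{18}$$

This is the exact counterpart of the CHRW formula for $\Omega_{\rm R}$. It has a detuning term and a driving term, and it holds for all parameters.

To lowest order, $\hat Q=\prod_{k\ge2}(1-\Xi_0^2/k^2\omega^2)$. For $\Xi_0<2\omega$ this gives

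$$\Omega_{\rm R}^2=(\omega-\Xi_0)^2+\frac{A^2\Delta^2}{2\Xi_0(\omega+\Xi_0)}+O(A^4),$$

which is the second-order result of Ref. [5]. Since $\|\hat W\|\le\omega_1^2$, Eq. (18) also shows that $\Omega_{\rm R}$ increases with $A$ whenever $\omega>\omega_1$.

### A. Principal resonance: Bloch-Siegert shift

We write $W=T^\dagger T$, where $T$ maps $w$ to the pair $(\Delta K^{-1}w,\;Gw)$. The largest resonance frequency is then

$$\boxed{\;\omega_1=\|T\|=\max_{\|w\|=1}\sqrt{\Delta^2\|K^{-1}w\|^2+\|(\epsilon K^{-1}+AB)w\|^2}\;} \tag{19}$$

and $\delta\omega_{\rm BS}=\omega_1-\Xi_0$.

The operator $T$ is linear in $(\Delta,\epsilon,A)$, so $\omega_1$ is a norm of this vector. It is even in each variable, because conjugation by ${\rm diag}[(-1)^k]$ reverses the sign of $A$, and $W$ is unchanged by $G\to-G$. The trial vector $e_1$ gives $\omega_1^2\ge\Xi_0^2+A^2/8$. Hence *the shift is positive, convex and strictly increasing in $A$, at every bias.*

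We shall need the spectrum of $B$. Its eigenvalues are $\pm1/j_m$, where $j_m$ is the $m$th positive zero of the Bessel function $J_0$ (see Ref. [16], or Appendix A at $\Delta=\epsilon=0$). The eigenvectors are $\phi_k\propto(\pm1)^k\sqrt k\,J_k(j_m)$. At a zero of $J_0$, the standard Neumann and Lommel sums [17] give

$$\sum_{k\ge1}J_k^2=\frac12,\qquad \sum_{k\ \rm odd}kJ_k^2=\frac{j_m^2J_1^2}{4}.$$

The even and odd parts of $\phi$ have equal norms, because the eigenvectors belonging to $\pm1/j_m$ are orthogonal. Therefore

$$\gamma_m\equiv\langle\phi,K^{-1}\phi\rangle=[j_mJ_1(j_m)]^{-2},\qquad j_1\approx2.4048,\qquad\gamma_1\approx0.6416. \tag{20}$$

*The principal resonance never narrows to a crossing.* For $\epsilon>0$, the matrix $W$ has nonnegative entries and is irreducible. By the Perron-Frobenius theorem its top eigenvalue is simple and has a strictly positive eigenvector. The case $\epsilon<0$ follows by symmetry.

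For $\epsilon=0$, the matrix splits into irreducible blocks of odd and even $k$. The even block is at most $\Delta^2/4+A^2/j_1^2$. The odd part of $\phi$, used as a trial vector, shows that the odd block reaches at least $4\Delta^2/j_1^2+A^2/j_1^2$, which is larger. The top eigenvalue is again simple, and the first component of its eigenvector is nonzero.

In both cases $\bar P=1/2$ at $\omega=\omega_1$, and $\omega_1$ is analytic in the parameters.

### B. Effects of the bias on the shift

At fixed $\Xi_0$ and $A$, the matrix (9) is affine in $\epsilon$. Its top eigenvalue is therefore convex and even in $\epsilon$. It follows that *at a given splitting the bias can only increase the shift, at every driving strength.*

For weak driving, the first three rows of $W$ determine $\omega_1^2$ through order $A^4$:

$$\omega_1^2=W_{11}+\frac{W_{12}^2}{\omega_1^2-W_{22}-\dfrac{W_{23}^2}{\omega_1^2-W_{33}}}+\frac{W_{13}^2+\dfrac{2W_{12}W_{23}W_{13}}{\omega_1^2-W_{22}}}{\omega_1^2-W_{33}}+O(A^6).$$

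With $s=\epsilon^2/\Xi_0^2$, this gives

$$\omega_1^2=\Xi_0^2+\frac{(1+3s)A^2}{8}+\frac{(9+62s-263s^2)A^4}{1536\,\Xi_0^2}+O(A^6),$$

and hence

$$\delta\omega_{\rm BS}=\frac{(1+3s)A^2}{16\,\Xi_0}+\frac{(3+26s-317s^2)A^4}{3072\,\Xi_0^3}+O(A^6). \tag{21}$$

The first term is Eq. (2). At $s=0$ the second term is Shirley's $A^4/1024\Delta^3$ [4].

For strong driving we treat $\epsilon K^{-1}$ as a perturbation of $AB$. It moves the simple eigenvalues $\pm A/j_m$ by $\gamma_m\epsilon+O(\epsilon^2/A)$. Adding $\Delta^2K^{-2}$ to $G^2$ raises each $\omega_n^2$ by at most $\Delta^2$. Thus, for each fixed $m$,

$$\omega_{2m-1}=\frac{A}{j_m}+\gamma_m|\epsilon|+O\Big(\frac{\Xi_0^2}{A}\Big),\qquad \omega_{2m}=\frac{A}{j_m}-\gamma_m|\epsilon|+O\Big(\frac{\Xi_0^2}{A}\Big). \tag{22}$$

The bias therefore adds a term to the known limit $A/j_1$ [4], and this term does not decay as $A$ grows. Taking $\phi$ as a trial vector shows that $\omega_1\ge A/j_1+\gamma_1|\epsilon|$ for all parameters.

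### C. Multiphoton resonances

Weyl's inequality for the singular values of $T$ locates every resonance:

$$\Big|\omega_n-\frac{\Xi_0}{n}\Big|\le\frac{A}{j_1},\qquad \Big|\omega_n-\frac{A}{j_{\lceil n/2\rceil}}\Big|\le\Xi_0. \tag{23}$$

As $\Delta\to0$, the resonance curves end on the zeros of $J_{\epsilon/\omega}(A/\omega)\,J_{-\epsilon/\omega}(A/\omega)$, which is the value of $Q$ at $\Delta=0$ (Appendix A). The trace of Eq. (9) gives the sum rule

$$\sum_{n\ge1}\Big(\omega_n^2-\frac{\Xi_0^2}{n^2}\Big)=\frac{A^2}{2}. \tag{24}$$

The bias redistributes the shift among the lines but leaves this total unchanged.

Finally, *every $\omega_n$ is strictly increasing in $A$, for all $\Delta\neq0$ and all $\epsilon$.* For $n\ge2$ this does not follow from convexity, and $\partial W/\partial A$ need not be positive when $\epsilon\ne0$. The proof is given in Appendix B. One consequence is that every term of Eq. (24) is positive.

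### D. Accuracy of the finite-matrix approximation

Let $\omega^{(L)}$ be the square root of the largest eigenvalue of the upper-left $L\times L$ corner of $W$. Put $p=(A/2\omega_1)^2$. Since $\omega_1\ge A/j_1$, we always have $p\le j_1^2/4<1.446$. Appendix C proves that, for $L\ge3$,

$$0\le\frac{\omega_1-\omega^{(L)}}{\delta\omega_{\rm BS}}\le\frac{16\,p^{L-1}}{(2+p)(1+3p)\,L!\,(L-1)!}. \tag{25}$$

The right side increases with $p$. The following bounds therefore hold for all $\Delta$, $\epsilon$ and $A$.

| $L$ | 4 | 5 | 6 | 8 |
|---|---|---|---|---|
| Relative error of the shift, at most | $1.9\times10^{-2}$ | $1.4\times10^{-3}$ | $6.4\times10^{-5}$ | $6\times10^{-8}$ |

For comparison, Ref. [7] tabulates results at zero bias. The CHRW shift deviates there from the numerical value by up to $1.2\times10^{-2}$, and the eighth-order extrapolation by up to $8\times10^{-4}$. The guarantee for $L=6$ is smaller than both, and it also covers every bias.

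As a simple check, at $\epsilon=0$ the corner $L=3$ gives

$$[\omega^{(3)}]^2=\frac{5\Delta^2}{9}+\frac{3A^2}{32}+\sqrt{\Big(\frac{4\Delta^2}{9}+\frac{A^2}{32}\Big)^2+\frac{A^4}{192}}.$$

At $A=\Delta$ this is a shift of $0.063223\,\Delta$. The numerical value listed in Ref. [7] is $0.063224\,\Delta$.

## V. SUMMARY

We have reduced the biased, harmonically driven TLS to a single positive matrix $W$. Its eigenvalues are the squared resonance frequencies. Its determinants and resolvent give the Rabi frequency and the time evolution, with no harmonics discarded and no self-consistent parameters. The Bloch-Siegert shift obeys a variational principle, which determines its dependence on the drive and the bias at all strengths and yields a uniform error bound. All multiphoton resonances rise monotonically with the amplitude and satisfy an exact sum rule.

Two limits of scope should be noted. First, the convexity, monotonicity and error bounds concern the criterion $\partial\Omega_{\rm R}/\partial\Delta=0$. We do not claim them for the other axes in Eq. (16). Nor do we claim them for the minimum of $\Omega_{\rm R}$ over $\omega$, which Ref. [5] uses in its comparison with flux-qubit data. Second, the factorial convergence in Eq. (25) applies to the eigenvalue and not to the determinant. Equation (18) is exact, but we do not propose it as a faster numerical scheme than diagonalizing the Floquet matrix.

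## APPENDIX A: THE DETERMINANT IDENTITY

We set $\omega=1$, keep $\epsilon$ and $A$ real, and allow $\lambda=\Delta^2$ to be complex. The function $D$ is even and entire in $\Delta$, and the Dyson series gives $|D|\le e^{\pi|\Delta|}$. Hence

$$E(\lambda)=-\frac{2}{\pi^2}\,\partial_\lambda D=\frac{\overline{N_x}}{\pi\Delta}$$

is entire in $\lambda$, of order at most $1/2$. We must show that $E=Q$.

**Zeros of $Q$.** We have

$$1-W=K^{-1}(R-\lambda)K^{-1},\qquad R=K^2-(GK)^\dagger(GK), \tag{A1}$$

and $GK$ is bounded. Thus $R$ is self-adjoint, with eigenvalues $c_n=n^2+O(1)$. For $\lambda_0<c_1$, the multiplicativity of the determinant gives

$$Q(\lambda)=Q(\lambda_0)\det[1-(\lambda-\lambda_0)(R-\lambda_0)^{-1}]=Q(\lambda_0)\prod_n\frac{c_n-\lambda}{c_n-\lambda_0},$$

with $Q(\lambda_0)>0$. So $Q$ has order $1/2$, and its zeros are the $c_n$. By Rellich's theorem [18, Sec. VII.3], these can be arranged into branches that are analytic for all real $A$ and equal $n^2-\epsilon^2$ at $A=0$.

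**$E$ and $Q$ have the same nonzero zeros.** The algebra of Sec. II holds for complex $\Delta\neq0$. It shows that $Q=0$ exactly when a nonzero periodic solution with $\overline{X_x}=0$ exists. There are two cases.

If $\mathbf N\ne0$, then $M(0)$ is not a multiple of the identity. The traceless matrices commuting with it are the multiples of $\mathbf N(0)\cdot\boldsymbol\sigma$, so every periodic solution is a multiple of $\mathbf N$. Therefore $Q=0$ if and only if $E=0$.

If $\mathbf N=0$, then $E=0$ and all solutions are periodic. Some nonzero combination of them has $\overline{X_x}=0$, so $Q=0$ as well.

**$E$ and $Q$ agree at $\lambda=0$.** The Dyson series in $\Delta$ gives

$$D=\cos\pi\epsilon-\frac\lambda4\iint_{0<t_1<t_2<2\pi}\cos\Big(\pi\epsilon-\int_{t_1}^{t_2}f\Big)dt_1dt_2+O(\lambda^2).$$

The integrand is invariant under $(t_1,t_2)\to(t_2,t_1+2\pi)$. The double integral is therefore half of the integral over $0<t_1<2\pi$ and $0<\tau=t_2-t_1<2\pi$. Integrating over $t_1$ gives

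$$\pi\int_0^{2\pi}J_0\Big(2A\sin\frac\tau2\Big)\cos[\epsilon(\pi-\tau)]\,d\tau=2\pi^2J_\epsilon(A)J_{-\epsilon}(A).$$

The last step is Neumann's formula $J_\nu(A)J_{-\nu}(A)=\frac2\pi\int_0^{\pi/2}J_0(2A\cos u)\cos(2\nu u)\,du$ [17, Sec. 5.43]. Hence $E(0)=J_\epsilon(A)J_{-\epsilon}(A)$.

The $L\times L$ corners $G_L$ converge to $G$ in the Hilbert-Schmidt norm. Therefore

$$Q(0)=\lim_{L\to\infty}\det(1-G_L^2)=\lim_{L\to\infty}\frac{d_L(\epsilon)\,d_L(-\epsilon)}{L!^2},$$

where $d_L(\epsilon)$ is the determinant of the corner of $K+\epsilon+AC$. It obeys $d_L=(L+\epsilon)d_{L-1}-(A^2/4)d_{L-2}$, so it is a rescaled Lommel polynomial. Hurwitz's limit [17, Sec. 9.65] states that

$$\frac{d_L(\epsilon)}{\Gamma(L+1+\epsilon)}\to\Big(\frac A2\Big)^{-\epsilon}J_\epsilon(A).$$

Since $\Gamma(L+1+\epsilon)\Gamma(L+1-\epsilon)/L!^2\to1$, we obtain $Q(0)=E(0)$.

**Conclusion.** At $A=0$ both functions equal $\sin(\pi\Xi_0)/\pi\Xi_0$, whose zeros in $\lambda$ are simple. Along each branch $c_n(A)$, the derivatives $\partial_\lambda E$ and $\partial_\lambda Q$ are analytic in $A$ and nonzero at $A=0$.

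It follows that, outside a countable set of $A$, the functions $E$ and $Q$ have the same zeros, all simple, and the same nonzero value at $\lambda=0$. By Hadamard's theorem, these data determine an entire function of order less than one. Hence $E=Q$ for such $A$, and by continuity for all $A$.

## APPENDIX B: MONOTONICITY OF ALL RESONANCES

We again set $\omega=1$, and a prime denotes $\partial_\lambda$. Define

$$F(\lambda)=\frac{2}{\pi^2}(\cos\pi\epsilon-D),\qquad Y(\lambda)=\lambda\hat Q(\lambda).$$

Equations (11) and (17) say that $F'=Q$ and $\partial_AF=-AY$. A simple zero $c$ of $Q$ therefore moves according to

$$\frac{dc}{dA}=A\,\frac{Y'(c)}{Q'(c)}. \tag{B1}$$

We show that this is negative when $c>0$, by comparing the zeros of $Y$ with those of $F$.

**The zeros of $F$ are real.** We use the splitting of a three-term recurrence at a special Floquet exponent. Buchstaber and Glutsyuk [19] used the same device for the related Josephson equation.

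Let $\lambda\ne0$. Then $F=0$ exactly when the Schrödinger equation has a solution of the form

$$\psi=e^{-i(\epsilon t+A\sin t)/2}\sum_{k}(v_k,u_k)^Te^{-ikt}.$$

Its coefficients obey

$$ku_k=-\tfrac\Delta2v_k,\qquad (k+\epsilon)v_k+\tfrac A2(v_{k-1}+v_{k+1})=-\tfrac\Delta2u_k .$$

Thus $v_0=0$, the second equation at $k=0$ fixes $u_0$, and the two half-lines decouple. After the substitution $v_{-k}\to(-1)^kv_{-k}$, they read

$$(K\pm\epsilon+AC)\,v=\tfrac\lambda4K^{-1}v. \tag{B2}$$

The zeros of $F$ are therefore $0$ and the eigenvalues of the self-adjoint Jacobi matrices $4K^{1/2}(K\pm\epsilon+AC)K^{1/2}$. They are real and bounded below, and they lie on branches analytic in $A$.

**The positive zeros of $F$ decrease with $A$.** For $\lambda>0$, write $\lambda/4=\alpha\beta$ with $\alpha,\beta>0$ and $\beta-\alpha=\pm\epsilon$. Equation (B2) becomes

$$\tfrac A2(v_{k-1}+v_{k+1})=-\frac{(k-\alpha)(k+\beta)}{k}\,v_k .$$

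Multiply by $h_k(v_{k+1}-v_{k-1})$, where $h_k=k/(k+\beta)$, and sum over $k\ge1$. Since $h_0=0$ and $h_k$ increases,

$$\sum_kv_kv_{k+1}=\frac A2\sum_k(h_{k-1}-h_{k+1})v_k^2<0 .$$

The Hellmann-Feynman formula then gives $d\lambda/dA=4\langle v,Cv\rangle/\langle v,K^{-1}v\rangle<0$.

**Ordering of the zeros.** Let $\epsilon$ be irrational. At $A=0$ the zeros of $F$, namely $0$ and $4k(k\pm\epsilon)$, are simple. As in Appendix A, they remain simple outside a countable set of $A$. Fix such an $A$, and denote the zeros by $\ell_0<\ell_1<\cdots$, with $\ell_r=0$.

Hadamard's theorem gives $Q/F=\sum_m(\lambda-\ell_m)^{-1}$. Hence the zeros of $Q$ are simple, and $\ell_{m-1}<c_m<\ell_m$.

The zeros $\hat c_m$ of $\hat Q$ are the eigenvalues of $R$ with its first row and column removed. By Cauchy interlacing, $c_m\le\hat c_m\le c_{m+1}$. Both $Q$ and $\hat Q$ are positive as $\lambda\to-\infty$.

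For $m>r$, differentiating $F(\ell_m)=0$ gives $A\ell_m\hat Q(\ell_m)=Q(\ell_m)\,d\ell_m/dA$. So $\hat Q(\ell_m)$ and $Q(\ell_m)$ have opposite signs. Now $Q$ has $m$ zeros below $\ell_m$, and by interlacing $\hat Q$ has either $m-1$ or $m$. The signs select $m-1$, which means $\hat c_m>\ell_m$.

We label the zeros of $Y$ as

$$q_m=\hat c_{m+1}\ \ (0\le m<r),\qquad q_r=0,\qquad q_m=\hat c_m\ \ (m>r).$$

Let $c=c_n>0$, so that $n>r$. The inequalities above give

$$\ell_m\le q_m\le c\quad(m<n),\qquad c<\ell_m<q_m\quad(m\ge n).$$

**Sign of Eq. (B1).** If $Y(c)\ne0$, a termwise comparison gives

$$\frac{Y'(c)}{Y(c)}=\sum_m\frac1{c-q_m}>\sum_m\frac1{c-\ell_m}=\frac{Q(c)}{F(c)}=0.$$

The function $Y$ is negative as $\lambda\to-\infty$ and has $n$ zeros below $c$. Hence $Y'(c)$ has the sign $(-1)^{n-1}$. If instead $Y(c)=0$, then $c$ is the $n$th zero of $Y$ and is simple, so $Y'(c)$ has the same sign.

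Since $Q'(c)$ has the sign $(-1)^n$, Eq. (B1) gives $dc/dA<0$. By continuity, no branch $c_n(A)$ increases while it is positive.

**Conclusion.** By Eq. (A1), the number of $\omega_n$ greater than $\omega$ equals the number of $c_n$ below $\Delta^2/\omega^2$. We have shown that this number cannot decrease with $A$ when $\epsilon/\omega$ is irrational. By continuity, every $\omega_n$ is nondecreasing in $A$, for all $\epsilon$.

If some $\omega_n$ were constant on an interval, one of the analytic branches would be a positive constant. This is impossible. Near $A=0$ the lowest branch obeys $c_1\le R_{11}=1-\epsilon^2-A^2/8$. For $k\ge2$, Eq. (B1) with $\hat Q=Q/(1-\Xi_0^2)$ at $A=0$ gives $dc_k/dA=-Ac_k/(k^2-1)+O(A^2)$. The increase is therefore strict.

## APPENDIX C: THE TRUNCATION ERROR

We choose units with $\omega_1=1$, so that $\sqrt p=A/2$. The inequality $W_{11}\le1$ gives

$$p\le2(1-\Xi_0^2),\qquad \delta\omega_{\rm BS}=1-\Xi_0\ge p/4. \tag{C1}$$

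Let $\xi_k=(x_k,y_k,z_k)$, for $k\ge1$, be the real harmonics built from the top eigenvector of $W$. Put $r_k=|\xi_k|$ and $r_0=0$. In Eq. (6), the static terms form a $3\times3$ matrix of norm $\Xi_0$, and the driving terms form one of norm $\sqrt p$. Hence

$$(k-\Xi_0)\,r_k\le\sqrt p\,(r_{k-1}+r_{k+1}). \tag{C2}$$

Put $g_k=r_{k+1}-\sqrt p\,r_k/k$. For $k\ge3$, Eq. (C1) gives $\Xi_0+p/(k+1)\le1$. Equation (C2) at index $k+1$ then yields $g_k\le(\sqrt p/k)\,g_{k+1}$. The $g_k$ are bounded, so iteration gives $g_k\le0$, that is,

$$r_{k+1}\le\frac{\sqrt p}{k}\,r_k\qquad(k\ge3). \tag{C3}$$

For the two lowest ratios we use $\Xi_0+\kappa(1-\Xi_0^2)\le\kappa+1/(4\kappa)$, which holds for every $\kappa>0$.

With $\kappa=2/3$, Eq. (C1) gives $\Xi_0+p/3\le25/24$. Equation (C2) at $k=3$ then gives $r_3\le\frac{24}{47}\sqrt p\,r_2$.

With $\kappa=48/47$, it gives $\Xi_0+\frac{24}{47}p<1.27$. Equation (C2) at $k=2$ then gives $r_2\le\sqrt p\,r_1/0.73$.

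Combining these bounds with Eq. (C3), we find for $L\ge3$

$$\sum_{k\le L}kr_k^2\ge r_3^2\,\frac{2+7p+3p^2}{p^2},\qquad \sqrt p\,r_Lr_{L+1}\le\frac{4p^{L-2}\,r_3^2}{L!\,(L-1)!}. \tag{C4}$$

Now consider the symmetric matrix

$$\Lambda=\begin{pmatrix}0&G_L&0\\ G_L&0&\Delta K_L^{-1}\\ 0&\Delta K_L^{-1}&0\end{pmatrix},$$

where the subscript denotes the $L\times L$ corner. Since $G_L^2\le(G^2)_L$, we have $\|\Lambda\|^2=\|G_L^2+\Delta^2K_L^{-2}\|\le[\omega^{(L)}]^2$. Also $\omega^{(L)}\le1$ by Eq. (19).

Take the truncated vector $K_L^{1/2}(x,y,z)$ as a trial vector for $\Lambda$. By Eq. (6), its Rayleigh quotient is

$$1-\frac{\sqrt p\,(x_Ly_{L+1}+y_Lx_{L+1})}{\sum_{k\le L}kr_k^2}.$$

The bracket is at most $r_Lr_{L+1}$. Equation (C4) therefore gives

$$0\le1-\omega^{(L)}\le\frac{4p^L}{(2+p)(1+3p)\,L!\,(L-1)!}.$$

Dividing by $\delta\omega_{\rm BS}\ge p/4$ proves Eq. (25).
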